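\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{cor1}{Corollary 1}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Zb}{\breve{\mathbf{Z}}_p}
\newcommand{\Qb}{\breve{\mathbf{Q}}_p}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\tp}[1]{{}^t#1}
\DeclareMathOperator{\Ker}{Ker}
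\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Normal and unibranch closures of Ekedahl-Oort strata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
Koskivirta described the normalization of a closed Ekedahl-Oort stratum as a Stein factorization. We study when this normalization is trivial. For a split group and a minuscule cocharacter, we show that it can be bijective only if the stratum is a central stream. For Siegel modular varieties in characteristic $p\geq 5$, we determine all the normal closed strata. If $g\geq 4$, exactly $3g-5$ of the $2^g$ closed strata are normal.
\end{abstract}
\maketitle

\section*{Introduction}

Let $k$ be an algebraic closure of $\FF_p$ and let $\Acal_g$ be the moduli space over $k$ of principally polarized abelian varieties of dimension $g$, with a level structure prime to $p$. The isomorphism class of the $p$-torsion divides $\Acal_g$ into $2^g$ smooth Ekedahl-Oort strata \cite{Oo1}. We label them by the words $\epsilon_1\cdots\epsilon_g$ in the letters $0,1$ whose partial sums are Oort's elementary sequences. Each symmetric Newton polygon has a minimal $p$-divisible group, which is determined by its $p$-torsion \cite{Oo2}. The corresponding stratum is called the central stream of the polygon.

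More generally, let $X$ be the special fiber of a Hodge-type Shimura variety with good reduction. Its strata $X_w$ are the preimages of the strata $Z_w$ of the stack of $G$-zips under a smooth surjective map (\cite{Zha}, see also \cite[Introduction]{KLPR}). Koskivirta attached to each $w$ a canonical parabolic subgroup $P_w$ and a proper birational map
\[
\pi:\overline{Z}_{P_w,w}\longrightarrow \overline{Z}_w
\]
whose source is a normal closed stratum of a partial flag space \cite[Th.~1]{Kos}. The Siegel case is due to Boxer \cite{Box}. The normalization of $\overline{Z}_w$ is therefore the Stein factorization of $\pi$. This does not tell whether the normalization differs from $\overline{Z}_w$.

The closest work on that question is by Koskivirta, La Porta and Reppen \cite{KLPR}. They characterize the open unions of strata over which $\pi$ is an isomorphism, and they treat strata of dimension one and groups of type $B_n$. Koskivirta and La Porta \cite{KLP} give an algorithm that detects singularities in codimension one. These results do not decide normality where $\pi$ has fibers of positive dimension over a locus of higher codimension. Our first theorem concerns the fibers of $\pi$, and holds for all $p$. Central streams for general groups are defined in section \ref{subsec streams}.

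\begin{thm1}
Assume that $G$ is split and that the cocharacter $\mu$ defining the stack of $G$-zips is minuscule. If the normalization of $\overline{Z}_w$ is bijective, that is, if the fibers of $\pi$ are connected, then $Z_w$ is a central stream.
\end{thm1}

The main result is a complete answer for $\Acal_g$. The \emph{slope sequence} of a central stream is the nondecreasing list of the slopes $<1/2$ of its simple factors, with one entry for each factor. Put $\lambda_n:=n/(2n+1)$.

\begin{thm2}
Let $p\geq 5$. The closure of an Ekedahl-Oort stratum of $\Acal_g$ is normal if and only if the stratum is one of the following central streams.
\[
\begin{array}{llll}
&\text{slope sequence}&\text{word}&\text{range}\\[2pt]
\mathrm{(a)}&(0,\dots,0)&1^f0\cdots0&0\leq f\leq g\\
\mathrm{(b)}&(0,\dots,0,1/3)&1^f010\cdots0&0\leq f\leq g-3\\
\mathrm{(c)}&(\lambda_n)&0^n10\cdots0&n\geq2,\ g\geq 2n+1\\
\mathrm{(d)}&(\lambda_n,\lambda_n)&0^{2n}110\cdots0&n\geq1,\ g\geq 4n+2\\
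\mathrm{(e)}&(\lambda_n,\lambda_{n+1})&0^{2n}1010\cdots0&n\geq1,\ g\geq 4n+4
\end{array}
\]
In {\rm(a)} and {\rm(b)}, the slope $0$ occurs $f$ times.
\end{thm2}

The strata (a) are the generic strata with given $a$-number, and their closures were known to be normal.

\begin{cor1}
Let $p\geq 5$.
\begin{enumerate}[(i)]
\item For $g\geq4$, exactly $3g-5$ closed strata of $\Acal_g$ are normal.
\item For $g\geq 9$, the closure of the central stream $(1/3,1/3,1/3)$ is smooth outside a subset of codimension at least $g-7$, but is not normal. In particular it is not Cohen-Macaulay.
\end{enumerate}
\end{cor1}

Two questions are left open. We do not prove the converse of Theorem 1. Also, we show that the strata (a)--(e) have normal closure for all odd $p$, but we do not determine the full list for $p=2,3$.

The paper is arranged as follows. Section 1 fixes notation. Section 2 proves Theorem 1 using semi-infinite orbits, a tool familiar from the study of affine Deligne-Lusztig varieties \cite{GHKR}. In section 3 we write the closures (c)--(e) as quotients of normal complete intersections, following the method of Kraft and Procesi \cite{KP}. Section 4 constructs functions on the normalization which do not come from the closed stratum. The first construction is modelled on Macaulay's non-normal quartic curve. The second uses a $p$-derivation in the sense of Buium \cite{Bui}, and is related to the invariants of truncated polynomial rings obtained from divided powers \cite{Tan}. Section 5 deduces Theorem 2 by induction on the slope sequence.

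\section{Review of $G$-zips}

\subsection{Zip strata}
Let $G$ be a split connected reductive group over $\ZZ_p$, with split maximal torus $T$ and Weyl group $W$, and let $\mu\in X_*(T)$ be minuscule. We keep the same letters for the fibers over $k$. Let $P$ and $Q$ be the parabolic subgroups given by the roots with $\langle\alpha,\mu\rangle\geq0$ and $\langle\alpha,\mu\rangle\leq0$. Put $L:=P\cap Q$ and let $\varphi$ be the Frobenius of $L$. The group $E$ of pairs $(x,y)\in P\times Q$ whose Levi components satisfy $\varphi(\overline x)=\overline y$ acts on $G$ by $h\mapsto xhy^{-1}$.

Fix a Borel subgroup $T\subset B\subset Q$ and $z\in W$ with ${}^zB\subset P$ and ${}^zB\cap L=B\cap L$. Let $I$ be the type of $P$. By \cite[Th.~5.14 and 7.5]{PWZ}, the $E$-orbits are the sets
\begin{equation}\label{orbits}
G_w=E\cdot({}^zB\,z\dot w\,B),\qquad w\in{}^IW,
\end{equation}
and $\dim G_w=\dim P+\ell(w)$. Put $Z_w:=[E\backslash G_w]$. The orbit $G_1$ lies in every orbit closure, so normality of $\overline Z_w$ can be tested at $Z_1$. We call $\overline Z_w$ \emph{unibranch} if its normalization is bijective. Both properties can be tested after a smooth surjective base change.

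\subsection{Central streams}\label{subsec streams}
Let $\Zb$ be the ring of Witt vectors of $k$, with fraction field $\Qb$ and Frobenius $\sigma$, and put $K:=G(\Zb)$. An element of $K\mu(p)K$ is $\sigma$-conjugate under $K$ to some $h\mu(p)$ with $h\in K$. The $E$-orbit of the reduction of $h$ is well defined, and we call it the \emph{type} of the element (see \cite{Vie}). It may be computed with any $W$-conjugate of $\mu$. The element $z\mu(p)$ normalizes an Iwahori subgroup of $K$, that is, it has length zero. By Lang's theorem, every element of type $1$ is $\sigma$-conjugate to it under $K$.

\begin{definition}
The stratum $Z_w$ is a central stream if $w$ is the type of an element $\dot\tau\in K\mu(p)K$, where $\tau$ has length zero in the extended affine Weyl group of a Levi subgroup containing $T$.
\end{definition}

For $G=GSp_{2g}$, these elements define the direct sums of Oort's simple minimal Dieudonn\'e modules, so we recover the usual notion.

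\subsection{The Siegel case}\label{subsec Siegel}
Let $G=GSp_{2g}$ act on $D:=k^{2g}$, with $\langle e_j,e_{2g+1-j}\rangle=1$ for $j\leq g$. Let $C_j$ be the span of $e_1,\dots,e_j$. After a translation by $z$, we may assume that $B$ is upper triangular, that $P=Q$ is the stabilizer of $C_g$, and that
\[
\varphi(\diag(x_1,x_2))=\diag(x_2^{(p)},x_1^{(p)}),\qquad G_w=E\cdot B\dot wB.
\]
Here $x^{(p)}$ is obtained by raising all entries to the $p$-th power. The Dieudonn\'e space of $h\in G$ is $D$, with $\Ker F=\im V=C_g$, $F(e_{g+j})=he_j$ and $\Ker V=\im F$.

View $w\in{}^IW$ as a permutation of $\{1,\dots,2g\}$. Put $\epsilon_j:=1$ if $w(j)>g$ and $\epsilon_j:=0$ otherwise, and set $\psi(j):=\epsilon_1+\dots+\epsilon_j$. Then $w(j)=g+\psi(j)$ if $\epsilon_j=1$, and $w(j)=j-\psi(j)$ otherwise. We have
\[
\epsilon_{2g+1-j}=1-\epsilon_j,\qquad \psi(2g-j)=g-j+\psi(j).
\]
The \emph{word} of $w$ is $\epsilon_1\cdots\epsilon_g$. Put $r:=\psi(g)$ and let $j_1<\dots<j_r$ be the positions of the letters $1$ in the word. Then $\ell(w)=\sum(g+1-j_i)$. For $h\in B\dot wB$, the flag $D_j:=hC_j$ satisfies
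\begin{equation}\label{flag}
FD_j=D_{\psi(j)},\qquad V^{-1}D_j=D_{g+j-\psi(j)}.
\end{equation}
In particular $r=\dim F^2D$ and $\psi(r)=\dim F^3D$.

We call $j$ \emph{canonical} if $D_j$ belongs to the canonical filtration, which is generated from $0$ and $D$ by $F$ and $V^{-1}$. In this case $D_j$ extends to an $E$-equivariant subbundle over $G_w$. Let $\varpi(j)\in\{1,\dots,2g\}$ be congruent to $w(j)+g$ modulo $2g$. The letters $\epsilon_j$ are constant on the intervals between consecutive canonical integers, and $\varpi$ permutes these intervals by translations (see \cite{Oo1}). We will often use the increasing subspaces
\[
U_n:=(FV^{-1})^n(0).
\]

\subsection{The word of a central stream}

\begin{lemma}\label{words}
Let $Z_w$ be the central stream with slope sequence $(s_1,\dots,s_m)$, where $s_i=c_i/h_i$ in lowest terms.
\begin{enumerate}[(1)]
\item One has $r=\sum(h_i-2c_i)$, and $2j_r\leq g+r$ if $r\geq 1$.
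\item If $m=1$, the word is $0^{c_1}1^r0\cdots0$.
\item For the sequence $(\lambda_n,\lambda_{n+d})$, the word is $0^{2n}10^d10\cdots0$.
\item If $s_1\geq1/3$, the first $r$ letters are $0$. If $s_1<1/3\leq s_2$, the first $r$ letters are $0^b1^a0\cdots0$ with $b=c_1$ and $a=h_1-3c_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The reduction $H$ of the simple minimal module of slope $c/h$ has a full flag $(H_j)$, which is its canonical filtration, with $FH_j=H_{\max(j-c,0)}$ and $V^{-1}H_j=H_{\min(j+h-c,h)}$. The operators $F$ and $V^{-1}$ act on a direct sum factor by factor. This gives the formula for $r$. It also shows that the component of $U_n$ in $H$ has dimension $\min(n(h-2c),h-c)$ if $c/h<1/2$, and is zero otherwise.

For large $n$ we thus have $\dim FU_n=r$, whence $j_r\leq\sum(h_i-c_i)\leq(g+r)/2$. If $m=1$, then $U_n=FH$ for large $n$, where $H$ is the factor of slope $s_1$. The canonical filtration of $D$ induces that of $H$ on this subspace, which gives (2). If $s_1<1/3\leq s_2$, the same argument applies to $(F^2V^{-1})^n(0)=F^2H$. Together with the formula $\psi(r)=\sum\max(h_i-3c_i,0)$, it gives (4).

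In (3), $U_n$ has dimension $2n$ and is killed by $F$, while $U_{n+d+1}$ has dimension $2n+d+2$ and an image of dimension $2$. If $d>0$, the subspaces $(FV^{-1})^nFU_{n+1}$ and $U_{n+d}$ have dimensions $2n+1$ and $2n+d+1$, and their images under $F$ are lines.
\end{proof}

A factor of slope $0$ adds a letter $1$ at the beginning of the word. Hence the two columns in Theorem 2 agree.

\subsection{A chart}\label{subsec chart}
Identify $D$ with $k^g\oplus k^g$ by the bases $(e_1,\dots,e_g)$ and $(e_{2g},\dots,e_{g+1})$. For $\beta\in GL_g$ put $\mathsf m(\beta):=\diag(\tp\beta^{-1},\beta)$. Let $\rho$ be a permutation matrix of size $g$ and let $\rho_0$ be the antidiagonal one. For a symmetric matrix $A$ of size $g$, put
\[
h(A):=\mathsf m(\rho_0\rho)\begin{pmatrix}1&0\\A&1\end{pmatrix}.
\]
The map $(e,A)\mapsto e\cdot h(A)$ is smooth, since $\mathrm{Lie}(E)$ contains $\mathrm{Lie}(P)\times0$. Its image contains $G_1=P$, so it is surjective. Hence $S_w:=h^{-1}(\overline G_w)$ is reduced of pure dimension $\ell(w)$, and is normal if and only if $\overline Z_w$ is. Put $S_w^\circ:=h^{-1}(G_w)$.

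In the basis formed by the columns of $h(A)$, we have $F(x,y)=(\rho(Ax+y)^{(p)},0)$. Thus $FD=k^g$, and $A$ has rank $r$ on $S_w^\circ$. Using $V^{-1}U=(F(U^\perp))^\perp$, we find for $U\subset k^g$:
\begin{equation}\label{chart}
FU=\rho(AU)^{(p)},\qquad FV^{-1}U=\rho(\im A)^{(p)}+\rho^2(U\cap\Ker A)^{(p^2)}.
\end{equation}

Assume $p$ odd and endow $k^r$ with a nondegenerate symmetric form, the standard one unless stated otherwise. For a $g\times r$ matrix $Y$ with rows $y_1,\dots,y_g$, put $A(Y):=(y_i\cdot y_j)$. Over the symmetric matrices of rank $r$, the map $Y\mapsto A(Y)$ is an $O_r$-torsor. Let $\Ncal_w$ be the closure of the preimage of $S_w^\circ$. By \eqref{chart},
\begin{equation}\label{rank}
\rk(\tp Y\rho\,Y^{(p)})\leq\psi(r)\quad\text{on }\Ncal_w.
\end{equation}

\section{Unibranch closed strata}

In this section $G$ is as in Theorem 1 and $\overline Z_w$ is assumed to be unibranch.

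\subsection{The generic $\sigma$-conjugacy class}
Let $\Xcal$ be the perfect scheme of elements $h\mu(p)$, with $h\in K$ reducing into $\overline G_w$. It is a limit of perfections of affine space bundles over $\overline G_w$, so it is irreducible and geometrically unibranch. Let $[b]$ be the $\sigma$-conjugacy class of its generic point. By \cite{RR}, the locus $\Xcal_b$ where the class is $[b]$ is open, and every class meeting $\Xcal$ is $\leq[b]$.

We choose the standard representative $b=\dot\tau$, where $\tau$ has length zero for the centralizer $M_b$ of the Newton point \cite[\S7]{GHKR}. Let $J\subset M_b(\Qb)$ be the $\sigma$-centralizer of $b$. Let $M\subset M_b$ be the centralizer of the largest subtorus of $T$ fixed by $\tau$. Then $\tau$ has length zero for $M$ and has a single fixed point in the apartment of $M_{\rm ad}$. So $\tau$ permutes transitively the vertices of each component of the affine Dynkin diagram of $M$. Hence $M_{\rm ad}$ is a product of groups $PGL_n$. In each factor, $b$ lifts to a monomial matrix whose permutation is an $n$-cycle and whose determinant has valuation prime to $n$.

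Let $\Ycal$ be the set of points $\gamma K$ of the Witt vector affine Grassmannian such that $\gamma^{-1}b\sigma(\gamma)$ lies in $K\mu(p)K$ and has type in $\overline Z_w$. It is closed in an affine Deligne-Lusztig variety, so it is a perfect scheme, locally perfectly of finite type, with quasi-compact irreducible components \cite{HV}. The group $J$ acts on it. We use the following fact \cite[Th.~I.2.1]{FS}: for a family of elements of $[b]$ over a perfect scheme, the elements $\gamma$ which $\sigma$-conjugate $b$ to this family form a pro-\'etale $J$-torsor.

\begin{lemma}\label{onepoint}
The irreducible components of $\Ycal$ are disjoint, and each of them contains at most one point of $JK/K$.
\end{lemma}

\begin{proof}
The scheme of all $\gamma$ with $\gamma^{-1}b\sigma(\gamma)\in\Xcal$ is a $J$-torsor over $\Xcal_b$, so its local rings are domains. It is also a torsor over $\Ycal$ under the group $K\cap\mu(p)^{-1}K\mu(p)$. Hence the local rings of $\Ycal$ are domains, which proves the first assertion.

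For the second, it suffices to consider the component $\Ycal_1$ through the base point $K$. By disjointness, its stabilizer in $J$ is $\Gamma=\{j\in J,\ jK\in\Ycal_1\}$. This group is bounded, and has trivial image in $\pi_1(G)$ because $\Ycal_1$ is connected. The kernel of $\pi_1(M_b)\to\pi_1(G)$ is torsion-free, so $\Gamma$ has trivial image in $\pi_1(M_b)$. Therefore $\Gamma$ lies in a parahoric subgroup of $J$. The $\tau$-orbit of the origin spans a minimal $\tau$-stable facet of the base alcove of $M_b$. The corresponding parahoric subgroup of $J$ is maximal and is contained in $J\cap K\subset\Gamma$. So $\Gamma=J\cap K$.
\end{proof}

\subsection{Degeneration to the Levi subgroup}

\begin{lemma}\label{degeneration}
Let $R=MN$ be a parabolic subgroup with Levi subgroup $M$. Let $\Ycal_1$ be a component of $\Ycal$ and $\gamma K\in\Ycal_1(k)$. Then $\Ycal_1$ contains a point of $JK/K$ which lies in $N(\Qb)\gamma K/K$.
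\end{lemma}

\begin{proof}
By the Iwasawa decomposition we may take $\gamma\in R(\Qb)$. Put $c:=\gamma^{-1}b\sigma(\gamma)$. As $\mu$ is minuscule, the Bruhat decomposition of $K\mu(p)K/K$ shows that $c\in R(\Zb)\mu(p)R(\Zb)$, after replacing $\mu$ by a $W$-conjugate. Multiplying $\gamma$ by an element of $R(\Zb)$, we get $c=h\mu(p)$ with $h\in R(\Zb)$. Let $v$ be the type of $c$.

By \eqref{orbits}, there is $x_0\in L(k)$ with $x_0\overline h\varphi(x_0)^{-1}\in{}^zBz\dot vB$. Write $x_0=\beta nx$ with $\beta\in B\cap L$, $n\in N_L(T)$ and $x\in R\cap L$. Replace $c$ by its $\sigma$-conjugate under a lift of $x$ to $(R\cap L)(\Zb)$. Then $n\overline h\varphi(n)^{-1}\in{}^zBz\dot vB$, and hence $T\overline hT\subset G_v$.

Let $\chi\in X_*(T)$ have centralizer $M$ and contract $N$. The family $c_t:=\chi([t])\,c\,\chi([t])^{-1}$ extends over the perfect affine line, and $c_0$ is the Levi component of $c$. It has type $v$ for $t\neq0$, so all $c_t$ have type in $\overline Z_w$. They all lie in $[b]$, because they have the Levi component $c_0=m^{-1}b\sigma(m)$, where $m$ is the Levi component of $\gamma$.

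We claim that $c_0$ has type $1$ for the group $M$. Let $z_M$ be the element $z$ for $M$. The element $z_M\mu(p)$ has length zero and has the same image in $\pi_1(M)$ as $\tau$, so it is conjugate to $\tau$ under the Weyl group of $M$. If the claim fails, then by \eqref{orbits} there is a simple reflection $s$ of $M$ such that $z_M\dot s\mu(p)$ has type in $\overline Z_w$. In one factor $PGL_n$, this element lifts to a monomial matrix with two cycles, whose determinant has valuation prime to $n$. So its Newton point is not central in $M$. Its projection to the center of $M$ is the Newton point of $b$, so its norm for a $W$-invariant scalar product is strictly larger. This is impossible for a class $\leq[b]$. The claim follows, and thus $c_0$ is $\sigma$-conjugate to $b$ under $M(\Zb)$.

Since the affine line is normal, the $J$-torsor attached to $(c_t)$ becomes trivial over an irreducible profinite \'etale cover $S$. Choose a section $\gamma_S$ with value $\gamma$ at a point above $t=1$. Then $\gamma_SK$ maps $S$ into $\Ycal_1$, and at a point above $t=0$ its value lies in $JK/K$. For any representation $\mathcal V$ of $G$, the map $\gamma_Sm^{-1}:\mathcal V^N\to\mathcal V$ is a morphism between the constant isocrystals defined by $b$. It is therefore constant on $S$, and equal to the inclusion. As $G/N$ is quasi-affine, $\gamma_Sm^{-1}$ takes its values in $N$. This proves the lemma.
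\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $\Ycal_1$ be a component of $\Ycal$. By the two lemmas, it contains exactly one point of $JK/K$. After translating by $J$, we may assume that this is the base point. Apply Lemma \ref{degeneration} to two opposite parabolic subgroups $MN$ and $MN^-$. Every point of $\Ycal_1$ lies in the orbits of the base point under both $N(\Qb)$ and $N^-(\Qb)$, and these orbits meet only in the base point. Hence $\Ycal=JK/K$, and all points of $\Xcal_b(k)$ have the type of $b$. Since $\Xcal_b$ is open in $\Xcal$, this type is $w$.
\end{proof}

\section{Normal closed strata}

From now on $G=GSp_{2g}$. In this section $p$ is odd, and we use the chart of section \ref{subsec chart} with $\rho=1$.

\subsection{Equations}\label{subsec equations}
Put $\Gamma_i(Y):=\tp Y\,Y^{(p^{2i-1})}$. Let $Y$ have rank $r$. By \eqref{chart} and induction, $FU_n=0$ if and only if $\Gamma_1=\dots=\Gamma_n=0$. In this case $U_{n+1}$ is spanned by the columns of $Y^{(p)},Y^{(p^3)},\dots,Y^{(p^{2n+1})}$, and $\dim FU_{n+1}=\rk\Gamma_{n+1}$.

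We have $d\Gamma_i=\tp(dY)\,Y^{(p^{2i-1})}$. Hence the map $(\Gamma_1,\dots,\Gamma_n)$ is smooth at every point where the $rn$ columns of $Y^{(p)},\dots,Y^{(p^{2n-1})}$ are independent.

\subsection{The five families}

\begin{proposition}\label{normal}
For odd $p$, the strata {\rm(a)--(e)} have normal closure.
\end{proposition}

\begin{proof}
In case (a), $S_w$ is the variety $\Sigma_r$ of symmetric matrices of rank $\leq r$. It is open in a Schubert variety, so it is normal and Cohen-Macaulay.

In case (b), we have $r=f+1\leq g-2$. By the Cauchy-Binet formula, $\det\Gamma_1$ is the sum of the $(p+1)/2$-th powers of the principal $r\times r$ minors of $A(Y)$. It cuts out a Cohen-Macaulay divisor $S\subset\Sigma_r$. As $\Gamma_1$ is smooth in rank $r$, the locus of rank $r$ in $S$ is normal. The rest has codimension at least $g-r\geq2$ in $S$. So $S$ is a normal cone, hence irreducible. It contains $S_w$ and has the same dimension, so $S=S_w$.

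In the other cases, let $\Ncal$ be the scheme of $g\times r$ matrices defined by $\Gamma_1=\dots=\Gamma_n=0$, together with $\det\Gamma_{n+1}=0$ in case (e). Put $n':=n+1$ in case (e) and $n':=n$ otherwise. The expected dimension $d$ of $\Ncal$ is $g-n$, $2g-4n$ and $2g-4n-1$ in the three cases. Let $\Ncal'\subset\Ncal$ be the locus where the columns of $Y^{(p)},\dots,Y^{(p^{2n'-1})}$ are dependent. Outside $\Ncal'$, the scheme $\Ncal$ is normal of dimension $d$. We claim that $\dim\Ncal'\leq d-2$.

Let $r=1$, $n\geq1$ and $g\geq2n+1$. A point of $\Ncal'$ lies in an $\FF_{p^2}$-rational subspace of dimension $n-1$, and $n-1\leq d-2$.

Let $r=2$. The case $r=1$ shows that the matrices of rank $\leq1$ in $\Ncal$ form a set of dimension at most $g-n+1\leq g$. The rest of $\Ncal'$ is a union of preimages of strata $v$, of dimension $\ell(v)+1$. For such a stratum, let $j<n'$ be minimal with $\dim U_{j+1}<2j+2$. Since $FU_j=0$, we have
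\[
\dim U_{j+1}=\psi(g+2j)=2j+\psi(g-2j).
\]
Hence $\psi(g-2j)\leq1$, that is, $g+1-j_2\leq2j$. Moreover $j_1>\dim U_n\geq2j$. Thus
\[
\ell(v)\leq g+2j-\dim U_n\leq g.
\]
If $j<n$, then either $\dim U_n>2j$, or $\psi(g-2j)=0$ and $\ell(v)\leq4j$. In both cases $\ell(v)<g$. So $\dim\Ncal'\leq g$ in case (d) and $\dim\Ncal'\leq g+1$ in case (e). The claim follows from the bounds on $g$.

Therefore $\Ncal$ is a complete intersection, normal by Serre's criterion, and irreducible since it is a cone. The group $O_r$ is linearly reductive for $r\leq2$, and its invariants on matrices are generated by the $y_i\cdot y_j$ \cite{DP}. So $\Ncal/\!/O_r$ is a normal irreducible closed subvariety of the chart, of dimension $d-\dim O_r=\ell(w)$. It contains $S_w$, because $\dim U_n\leq rn$ and $\psi(rn)=0$, and because $\psi(2n+2)=1$ in case (e). Hence it equals $S_w$.
\end{proof}

\section{Functions on the normalization}

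In this section $p\geq5$. Both constructions below rely on the fact that $\overline G_w$ is stable under left translation by the kernel of $\varphi$.

\subsection{Extracting $p$-th roots}
Let $i\geq0$ and $1\leq c<d$, and put $m:=i+c$. Assume that
\begin{equation}\label{pattern}
\epsilon_{i+1}\cdots\epsilon_{m+d+1}=0^c1^d0,
\end{equation}
and that $\Ical:=[m+1,m+d+1]$ is contained in $[1,g]$ or in $[g+1,2g]$. Let $\Ical^*$ be the image of $\Ical$ under $j\mapsto2g+1-j$. The values of $w$ on $\Ical$ are $v_1,\dots,v_d,v_0$, where $v_j=g+\psi(m)+j$ for $j\geq1$ and $v_0\leq g$.

Put $l:=\min(c,d-c)$. If $l=c$, set $w'':=w$. Otherwise let $w''\in W$ be obtained from $w$ by exchanging the values $v_0$ and $v_c$, and the symmetric pair of values. Let $w'$ be obtained in the same way from $w''$ by exchanging $v_0$ and $v_l$. Then $w'<w''\leq w$ in the Bruhat order. In $w'$, the value $v_{c+1}$ precedes $v_c$, and the values at the positions $m+1,\dots,m+d-c$ are $v_1,\dots,v_{d-c}$, with $v_l$ replaced by $v_0$.

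Let $\Ocal$ be the local ring of $\overline G_w$ at $\dot w'$. We call a canonical integer $j$ \emph{regular} if $D_j$ extends to a subbundle over $\Ocal$. By continuity, this subbundle equals $hC_j$ along $\overline{B\dot wB}$. We call $j$ \emph{exceptional} if $j$ or $2g-j$ lies in $[m+1,m+d]$. If $j$ is not exceptional, then \eqref{flag} holds at $\dot w'$ for the flag $\dot w'C_\bullet$. So, by constancy of ranks:
\begin{equation}\label{regular}
\text{if $j$ is regular and not exceptional, then $\psi(j)$ and $g+j-\psi(j)$ are regular.}
\end{equation}
By duality, $j$ is regular if and only if $2g-j$ is.

\begin{proposition}\label{roots}
Assume that there are integers $i_1=\psi(m),i_2,\dots,i_N=i$ with the following properties:
\begin{enumerate}[(i)]
\item All $i_\nu$ and $i_\nu+d$ are regular.
\item For $\nu<N$, the interval $(i_\nu,i_\nu+d]$ is disjoint from $\Ical\cup\Ical^*$, the letters are constant on it, and $\varpi$ maps it onto $(i_{\nu+1},i_{\nu+1}+d]$.
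\end{enumerate}
Then $\Ocal$ is not normal.
\end{proposition}

\begin{proof}
The map $\varpi^N$ sends $m+c$ and $m+c+1$ to $m$ and $m+1$, which carry different letters. So $m+c$, $m$ and all $i_\nu+c$ are canonical. Put $e:=i_1+c=\psi(m+c)$. Over the function field of $G_w$, consider the Pl\"ucker coordinates of the $e$-dimensional subspace $(C_g+D_{m+c})/C_g$ in the basis $e_{g+1},\dots,e_{2g}$. Let $\theta$ be the quotient of the coordinate of index $\{1,\dots,e-1,e+1\}$ by that of index $\{1,\dots,e\}$. The corresponding quotient for $h^{-1}D_e$ is $\theta^p$.

We first construct $x\in\Ocal$ with $x\theta^q\in\Ocal$, where $q:=p^N$. Put $\Ecal_\nu:=D_{i_\nu+d}/D_{i_\nu}$, a free $\Ocal$-module. For $\nu<N$, either $F$ or $V$ induces a map between $\Ecal_\nu^{(p)}$ and $\Ecal_{\nu+1}$. By (ii), it is an isomorphism at $\dot w'$, hence over $\Ocal$. The two Pl\"ucker coordinates above define linear forms on $\bigwedge^c\Ecal_1$, by exterior multiplication with a generator of $\det D_{i_1}$. Transporting them, we obtain linear forms $\phi,\phi'$ on $\bigwedge^c\Ecal_N$. They satisfy $\phi'=\theta^q\phi$ on the generic line $\det(D_m/D_i)$, and $\phi$ is nonzero at $\dot w'$ on $\det(\dot w'C_m/\dot w'C_i)$.

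The module $C_g+D_i$ is a subbundle, since $i$ is not exceptional. The map $\Ecal_N\to D/(C_g+D_i)$ has generic kernel $D_m/D_i$. Choose $d-c$ linear forms on its target which restrict at $\dot w'$ to the coordinates of indices $v_1,\dots,v_{d-c}$. Contracting a generator of $\det\Ecal_N$ with them gives $\omega\in\bigwedge^c\Ecal_N$, which lies on the line $\det(D_m/D_i)$. Put $x:=\phi(\omega)$. Then $x\theta^q=\phi'(\omega)\in\Ocal$. Hence $x\theta^3$ is integral over $\Ocal$.

Let $\xi$ be the root vector sending $e_{v_0}$ to $e_{v_l}$. The curve $(1+u\xi)\dot w'$ lies in $\overline{B\dot w''B}\subset\overline{B\dot wB}$. Along it, the matrix of our $d-c$ forms on the columns $m+1,\dots,m+d-c$ has determinant $\pm u$ modulo $u^2$. So $x$ vanishes to order exactly one at $u=0$.

Let $a(t)\in L$ be the root subgroup sending $e_{v_c}$ to $e_{v_c}+te_{v_{c+1}}$. It is linear in $t$, and $\dot w'^{-1}a(t)\dot w'\in B$. Consider the map
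\[
\gamma:\mathbf A^1\times\overline{B\dot wB}\longrightarrow\overline G_w,\qquad (t,h)\mapsto a(t)h\varphi(a(t))^{-1}.
\]
For $h\in B\dot wB$, the subspace $C_g+D_{m+c}$ at $\gamma(t,h)$ is $a(t)C_{v_c}$. So $\gamma^*\theta=t$. If $x\theta^3$ were an element $x'$ of $\Ocal$, we would have $\gamma^*x'=t^3\gamma^*x$ near $(0,\dot w')$.

Evaluate this at the point $(t,(1+u\xi)a(t)^{-1}\dot w')$ with values in $k[t,u]/(t^p,u^2)$. Its image under $\gamma$ is $(1+u\,a(t)\xi a(t)^{-1})\dot w'$. So every element of the maximal ideal of $\Ocal$ takes a value $u(c_0+c_1t+c_2t^2)$ with $c_j\in k$, and $c_0\neq0$ for $x$. Since $p>3$, the value of $t^3x$ is not of this form. This is a contradiction.
\end{proof}

\begin{corollary}\label{rootcases}
The closure $\overline Z_w$ is not normal in the following cases.
\begin{enumerate}[(1)]
\item The word is $0^b1^r0\cdots0$ with $1\leq b<r$ and $b+r<g$.
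\item The first $r$ letters are $0^b1^a0\cdots0$ with $1\leq b<a$ and $a+b<r$.
\item The word is $0^{2n+1}110\cdots0$ with $g\geq4n+4$.
\item The word is $0^{2n}10^d10\cdots0$ with $d\geq2$ and $g\geq4n+2d+2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) and (2), take $i=0$, $c=b$ and $N=1$, with $d=r$ and $d=a$ respectively. By \eqref{regular}, $g$ and $r=\psi(g)$ are regular, and in (2) so is $a=\psi(r)$.

In (3), take $i=2n$, $c=1$, $d=2$, and let $(i_\nu)$ be $0,g,2,g+2,\dots,2n$. Repeated use of \eqref{regular} shows that $0,g,2,g+2,\dots,g+2n,2n+2$ are regular. Condition (ii) follows from the bound on $g$.

In (4), we have $j_2=2n+d+2$, and \eqref{pattern} holds in the second half of $\epsilon_1\cdots\epsilon_{2g}$ with $c=1$ and $i=2g-j_2$. Take $N=2$, so that $i_1=g-2n-d\geq j_2$. The letters on $(i_1,i_1+d]$ are $0$, and (ii) holds. By \eqref{regular}, the integers $2g,g,2g-2,g-2,\dots,g-2n,2g-2n-2$ are regular. The last two are $i_1+d$ and $i+d$. Since $i_1=\psi(i)$, it remains to show that $j_2$ is regular.

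At the generic point and at $\dot w'$, the flag $D_\bullet$ satisfies $V^{-1}D_{j_2}=D_{g+j_2-2}$ and $FD_{g+j_2-2}=D_{j_2}$. Hence $U_j\subset D_{j_2}$ for all $j$. The subspaces $D_g\subset D_{g+j_2-2}$ both meet $\Ker F$ in dimension $g-2$, so the same holds for $V^{-1}U_j$. Therefore
\[
\dim U_{j+1}=\dim U_j-\dim FU_j+2.
\]
In particular $U_j=D_{j_2}$ at the generic point for large $j$. Fix such a $j$. Let $\Kcal_j$ be the space of sequences $(x_1,\dots,x_j)$ with $Vx_1=0$ and $Vx_{\nu+1}=Fx_\nu$. After twisting the $x_\nu$ by suitable powers of Frobenius, it is the kernel of a map of vector bundles, and $U_j$ is its image under the linear map $Fx_j$. We have $\dim\Kcal_{\nu+1}=\dim\Kcal_\nu+g-\dim FU_\nu$. At both points this gives
\[
\dim\Kcal_j=j(g-2)+\dim U_j.
\]
Under specialization to $\dot w'$, the left side cannot decrease, and $\dim U_j\leq j_2$ cannot increase. So both dimensions are constant. Hence $\Kcal_j$ and $U_j$ are subbundles over $\Ocal$.
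\end{proof}

\subsection{Division by $p$}
We now use the chart of section \ref{subsec chart} with the permutation
\[
\rho(j):=\psi(j)\ \text{ if }\epsilon_j=1,\qquad \rho(j):=g+1-j+\psi(j)\ \text{ if }\epsilon_j=0.
\]
Thus $\rho(j_i)=i$, and $\rho(j)=g+r+1-j$ for $j>j_r$. The first lemma gives non-reduced subschemes of $\Ncal_w$ on which we can test functions.

\begin{lemma}\label{test}
Let $v_1,\dots,v_r$ be an orthogonal basis of $k^r$, let $R$ be a $k$-algebra and let $t_1,\dots,t_r\in R$. For $j\leq g$, let $u_j$ be a combination of $v_1,\dots,v_{\psi(j)}$ whose coefficients have zero $p$-th power. Then the rows $y_j=u_j+\epsilon_jt_{\psi(j)}v_{\psi(j)}$ define an $R$-point $Y$ of $\Ncal_w$.
\end{lemma}

\begin{proof}
In the universal case the $t_i$ are not zero divisors, so we may invert them. Let $Y_0$ be the matrix obtained for $u_j=0$. Then $Y=\beta Y_0$ with $\beta$ lower triangular and $\beta^{(p)}=1$.

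The matrix $A_0:=A(Y_0)$ is diagonal. For $j\leq g$, the element $h(A_0)$ sends $e_j$ to $e_{w(j)}$ if $\epsilon_j=0$, and to $e_{2g+1-w(j)}$ plus an invertible multiple of $e_{w(j)}$ if $\epsilon_j=1$. Hence $h(A_0)\in B\dot wB$. We have $h(\beta A_0\tp\beta)=x\,h(A_0)\,\mathsf m(\beta)^{-1}$, where $\mathsf m(\beta)\in B$, and $x\in L$ satisfies $\varphi(x)=1$. So $A(Y)$ is an $R$-point of $S_w^\circ$. The preimage of $S_w^\circ$ is smooth, so it is an open subscheme of $\Ncal_w$.
\end{proof}

For a polynomial $x$ with integer coefficients, put
\[
\delta x:=\bigl(x(Y^{(p)})-x(Y)^p\bigr)/p.
\]
This operation commutes with the substitution of monomials for the variables.

\begin{lemma}\label{invariant}
Let $x_\nu,\xi_\nu\in\ZZ[Y]$ be finitely many polynomials, either all invariant under $O_r$ or all semi-invariant of weight $\det$. Assume that, for each $Y\in\Ncal_w(k)$, the function $Y'\mapsto\sum\xi_\nu(Y)x_\nu(Y')$ has zero differential at $Y'=Y^{(p)}$. If $S_w$ is normal, then $f:=\sum\xi_\nu\,\delta x_\nu$ agrees on $\Ncal_w$ with a polynomial in the $y_i\cdot y_j$.
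\end{lemma}

\begin{proof}
Let $Y\in\Ncal_w(k)$ and $\gamma\in O_r(k)$. Choose lifts $\tilde Y$ and $\tilde\gamma\in O_r$ over $\Zb/p^2$. Then $(\tilde Y\tilde\gamma)^{(p)}=(\tilde Y^{(p)}+p\Delta)\sigma(\tilde\gamma)$ for some matrix $\Delta$. Therefore
\[
\delta x_\nu(Y\gamma)=\pm\bigl(\delta x_\nu(Y)+(dx_\nu)_{Y^{(p)}}(\Delta)\bigr),
\]
with the same sign as in $\xi_\nu(Y\gamma)=\pm\xi_\nu(Y)$. So $f$ is invariant on $\Ncal_w$, and descends to $S_w^\circ$. Over a discrete valuation ring, a symmetric matrix of rank $r$ can be diagonalized, so it has the form $A(Y)$ over a finite extension. Hence $f$ has no pole along any divisor of $S_w$, and extends to $S_w$ by normality.
\end{proof}

In the next two propositions we assume $2j_r\leq g+r$ and $r<j_r$. Let $j^-$ and $j^+$ be the floor and the ceiling of $(g+r+1)/2$. Then $j_r\leq j^-$ and $j_r<j^+\leq g$, and $\rho(j^+)=j^-$. Let $\kappa\in\{1,2\}$ be the number of elements of the set $\{j^-,j^+\}$ which $\rho$ maps into this set. For an ordered set $I$ of rows, we give $\rho I$ the transported order.

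\begin{proposition}\label{division1}
Assume that the first $r$ letters are $0^b1^a0\cdots0$, with $0\leq a\leq b$, $a+b<r$ and $r\geq\max(3,2a+2)$. Then $\overline Z_w$ is not normal.
\end{proposition}

\begin{proof}
For sets $I,J$ of $a+1$ rows, put $x_{IJ}:=\det A(Y)_{IJ}$ and $\xi_{IJ}:=x_{\rho I,\rho J}$. Then $\sum\xi_{IJ}(Y)x_{IJ}(Y')$ is the sum of the squares of the minors of size $a+1$ of $\tp Y\rho Y'$. By \eqref{rank}, Lemma \ref{invariant} applies. We show that the resulting function $f$ is not a polynomial in the $y_i\cdot y_j$.

Let $(v_i)$ be the standard basis and put $S:=[b+1,b+a]$. Choose two distinct indices $i',i''>\max(a,1)$ outside $S$. Over $k[\alpha_1,\alpha_2,\alpha_3]/(\alpha_1^p,\alpha_2^p,\alpha_3^p)$, put $u:=\alpha_1v_1+\alpha_2v_{i'}+\alpha_3v_{i''}$. Let $Y$ have the row $t_iv_i$ in position $j_i$ for $i\leq a$ and for $i\in S$, where the $t_i$ are indeterminates. Let it have the row $u$ in positions $j^-$ and $j^+$, and zero rows elsewhere. By Lemma \ref{test}, this is a point of $\Ncal_w$.

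The products $y_i\cdot y_j$ lie in the algebra generated by the $t_i^2$, by $u\cdot u$ and, if $a\geq1$, by $t_1\alpha_1$. Since $(u\cdot u)^p=0$, no element of this algebra has a nonzero component of degree $2p+2$ in $\alpha$ and degree at most $2$ in $t_1$.

Now consider the part of $f$ of degree $2p+2$ in $\alpha$. It comes from the pairs $I,J$ such that each of $I,J,\rho I,\rho J$ consists of nonzero rows, exactly one of which is $u$. The nonzero rows among the first $r$ are those in $S=\{j_1,\dots,j_a\}$. So $I$ and $J$ must contain the rows $j_i$ for $i\in S$, and then $\rho I$ and $\rho J$ contain the rows $t_1v_1,\dots,t_av_a$. This part of $f$ is therefore
\[
\kappa^2\prod_{i\leq a}t_i^2\prod_{i\in S}t_i^{2p}\cdot q\cdot\delta(u\cdot u),
\]
where $q=u\cdot u$ if $a=0$, and $q=\alpha_2^2+\alpha_3^2$ otherwise. Modulo $p$, we have
\[
\delta(u\cdot u)=\sum\frac{\alpha_1^{2n_1}\alpha_2^{2n_2}\alpha_3^{2n_3}}{n_1!\,n_2!\,n_3!},
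\]
summed over $n_1+n_2+n_3=p$ with all $n_i<p$. The coefficient of $\alpha_1^4\alpha_2^{p-1}\alpha_3^{p-1}$ in $q\,\delta(u\cdot u)$ is $(p\pm1)/\bigl(2(\frac{p-1}2)!^2\bigr)\neq0$. This monomial is nonzero because $p\geq5$, and the result follows.
\end{proof}

\begin{proposition}\label{division2}
Assume that $r=3$ and that the word begins with $100$ or $010$. Then $\overline Z_w$ is not normal.
\end{proposition}

\begin{proof}
We use the quadratic form $\beta^2+2\alpha\eta$ in the coordinates $(\alpha,\beta,\eta)$ on $k^3$. For a set $I$ of three rows, put $x_I:=\det Y_I$ and $\xi_I:=x_{\rho I}$. Then $\sum\xi_I(Y)x_I(Y')=\det(\tp Y\rho Y')$, and $\tp Y\rho Y^{(p)}$ has rank at most one on $\Ncal_w$. So Lemma \ref{invariant} applies. Assume that the resulting function $f$ is a polynomial in the $y_i\cdot y_j$.

We have $j_2\geq4$, hence $g\geq7$. Moreover $\rho(j^++1)=j^--1\geq j_2$. Consider the vectors
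\[
u_0=(1,0,0),\quad u=(\alpha,\beta,\eta),\quad u'=(\alpha',\beta',\eta'),\quad u''=(\alpha'',\beta'',0),
\]
where the eight variables have zero $p$-th power, and let $t$ be an indeterminate. Let $Y$ have the row $tu_0$ in positions $j_1$ and $j_2$, the row $u$ in positions $j^\pm$, the row $u'$ in position $j^++1$, and zero rows elsewhere. Then add $u''$ to the row $j^--1$.

This is a point of $\Ncal_w$. Indeed, for $s\in k^\times$, the vectors $v_1=(1,2s,-s^2/2)$ and $v_2=(1,s/2,-s^2/2)$ are orthogonal and not isotropic. Their span contains $(\alpha'',\beta'',-s^2\alpha''/2)$. Lemma \ref{test} gives a family of points of $\Ncal_w$, polynomial in $s$, whose value at $s=0$ is $Y$.

We compute the component of $f$ of degree $(p+1,p+1,p,1)$ in $(t,u,u',u'')$. The polynomial $\delta x_I$ has degree $p$ in each row of $I$, and $\xi_I$ has degree one in each row of $\rho I$. So $I$ must consist of $j^++1$, one of $j^\pm$, and one of $j_1,j_2$. Then $\rho I$ contains $j^--1$ and one of the first two rows, exactly one of which is nonzero. The component is therefore $\pm\kappa t^{p+1}\phi$, where
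\[
\phi:=\det(u_0,u'',u)\,\delta\bigl(\det(u_0,u',u)\bigr)=\beta''\eta\;\delta(\beta'\eta-\beta\eta').
\]
Hence $\phi$ is congruent, modulo the $p$-th powers of the variables, to a polynomial $\Phi$ of the same multidegree in the scalar products of $u_0,u,u',u''$.

Let $\partial$ be the derivation with $\partial\alpha=-\beta$, $\partial\beta=\eta$ and $\partial\eta=0$, acting in the same way on $u'$ and $u''$. It kills the scalar products, and it kills $\beta'\eta-\beta\eta'$ over $\ZZ$. Hence
\[
\partial\Phi=0,\qquad \partial\phi=\beta''\eta\,(\beta'^{p-1}\eta'\eta^p-\beta^{p-1}\eta\,\eta'^p).
\]
Substitute $u=(-y^2/2,xy,x^2)$ in the ring $R:=k[x,y]/(x^{2p},y^p)$, on which $\partial=x\,\partial/\partial y$. In the polynomial ring over $R$ in $u'$ and $u''$, homogeneity gives
\[
\phi-\Phi=\alpha'^pH_1+\beta'^pH_2+\eta'^p(\alpha''H'+\beta''H''),
\]
where $H_1,H_2$ do not involve $u'$, and $H',H''\in R$. Apply $\partial$ and take the coefficient of $\eta'^p$. We get $\partial H'=0$ and $\partial H''-H'=-x^{p+3}y^{p-1}$. Thus $\partial^2H''=x^{p+4}y^{p-2}$, which is nonzero in $R$ because $p\geq5$. But $\partial^2H''$ has degree at most $p-3$ in $y$, a contradiction.
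\end{proof}

\section{The classification}

\subsection{Removing a slope}
We use two results on $p$-divisible groups. Over an algebraically closed field, every point of a central stream has the minimal $p$-divisible group \cite{Oo2}. Next, let $\mathcal G$ be a $p$-divisible group over an Artinian local ring, with a homomorphism $\Phi:\mathcal G\to\mathcal G^{(p^h)}$. Then $\mathcal G$ is canonically an extension of a $p$-divisible group on which $\Phi$ is an isomorphism by one on which $\Phi$ is topologically nilpotent. This is compatible with base change \cite[Cor.~1.9]{OZ}. Passing to the limit, the same holds over a complete noetherian local ring.

\begin{lemma}\label{retract}
Let $X_w\subset\Acal_g$ be the central stream with slope sequence $(s_1,\dots,s_m)$, and write $s_1=c/h$ in lowest terms. Let $X_{w'}\subset\Acal_{g-h}$ be the central stream with slope sequence $(s_2,\dots,s_m)$. If $\overline X_w$ is normal, then so is $\overline X_{w'}$.
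\end{lemma}

\begin{proof}
Let $H$ be the simple minimal $p$-divisible group of slope $s_1$. Choose $x_0\in\Acal_h(k)$ with $p$-divisible group $H\times H^t$, and let $x'\in\overline X_{w'}$ be superspecial. Let $R$ and $R'$ be the complete local rings of $\overline X_w$ at $x'\times x_0$ and of $\overline X_{w'}$ at $x'$. Taking the product with $x_0$ gives a map $R\to R'$. It suffices to construct a section of this map, since a retract of a normal domain is normal.

Let $\mathcal G$ be the $p$-divisible group over $R$. The quasi-isogeny $\Phi:=p^{-c}\mathrm{Fr}^h$ is an isogeny on any minimal group with slopes $\geq s_1$. So it is an isogeny at the generic point of the domain $R$, and therefore over $R$. We obtain an exact sequence $0\to\mathcal G'\to\mathcal G\to\mathcal G''\to0$, where $\mathcal G''$ is isoclinic with special fiber $H$. The polarization embeds $\mathcal G''^t$ in $\mathcal G$, and by rigidity it lands in $\mathcal G'$. The quotient $\mathcal G'/\mathcal G''^t$ is a principally polarized deformation of the $p$-divisible group of $x'$. By the Serre-Tate theorem, it defines a map from $\mathrm{Spec}(R)$ to $\Acal_{g-h}$.

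At the geometric generic point, $\mathcal G$ is minimal, and $\mathcal G\to\mathcal G''$ factors through the part $H^n$ of slope $s_1$. Since $\mathrm{End}(H)$ is the maximal order of a division algebra, the kernel of $H^n\to\mathcal G''$ is isomorphic to $H^{n-1}$. So $\mathcal G'/\mathcal G''^t$ is generically minimal, with slope sequence $(s_2,\dots,s_m)$. Hence our map factors through $\mathrm{Spec}(R')$. By compatibility with base change, the composite $R'\to R\to R'$ is the identity.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem 2]
The strata in the list have normal closure by Proposition \ref{normal}. Conversely, assume that $\overline X_w$ is normal. By Theorem 1, $X_w$ is a central stream. We show by induction on $m$ that its slope sequence $(s_1,\dots,s_m)$ is in the list. We read the word of $w$ from Lemma \ref{words}, which also gives $2j_r\leq g+r$.

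If $r\leq1$, the sequence is empty or equal to some $(\lambda_n)$, and is in the list. Let $r=2$. If $m=1$, then $s_1=(2n+1)/(4n+4)$ for some $n\geq0$, which is excluded by Corollary \ref{rootcases}(3). If $m=2$, the sequence is $(\lambda_n,\lambda_{n+d})$. By Corollary \ref{rootcases}(4) we have $d\leq1$, so it is in the list.

Let $r\geq3$. Proposition \ref{division1} with $a=b=0$ shows that $s_1<1/3$. By Lemma \ref{retract} and induction, $(s_2,\dots,s_m)$ is in the list. If $s_2=0$, then $s_1=0$ and we are in case (a) or (b).

Otherwise $m\leq3$, and $s_2,\dots,s_m$ are of the form $\lambda_n$ with $n\geq1$. Write $s_1=b/(a+3b)$ with $a\geq1$ and $b\geq0$ coprime, so that $r=a+b+m-1$. Each of the following cases gives a contradiction.
\begin{enumerate}[(1)]
\item If $m=1$, then $b\geq1$ and $g\geq a+3b>b+r$. Corollary \ref{rootcases}(1) applies.
\item If $m\geq2$ and $1\leq b<a$, Corollary \ref{rootcases}(2) applies.
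\item If $m\geq2$, $b\geq a$ and $r\geq2a+2$, Proposition \ref{division1} applies.
\item In the remaining cases, $(a,b,m)$ is $(1,0,3)$ or $(1,1,2)$. Then $r=3$, the word begins with $100$ or $010$, and Proposition \ref{division2} applies.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary 1]
The families (a) and (b) have $g+1$ and $g-2$ members. In the families (c), (d) and (e), the lower bounds for $g$ take each integer value $\geq5$ exactly once, so these families have $g-4$ members together. This proves (i).

For the central stream $(1/3,1/3,1/3)$, we have $r=3$, $\psi(3)=0$ and $j_3\leq6$. So its word is $0001110\cdots0$ and $\ell(w)=3g-12$. In the chart with $\rho=1$, it satisfies $AA^{(p)}=0$. By section \ref{subsec equations}, the symmetric matrices of rank $1$, $2$ and $3$ with $AA^{(p)}=0$ form smooth varieties of dimensions $g-1$, $2g-5$ and $3g-12$. Hence $S_w$ is smooth in rank $3$, and the rest of $S_w$ has codimension at least $g-7\geq2$. It is not normal by Theorem 2, so it is not Cohen-Macaulay by Serre's criterion.
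\end{proof}

\end{document}
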